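\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SG}{\mathfrak{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ssim}{sim}
\DeclareMathOperator{\ddef}{def}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\init}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The $(q,t)$-Catalan polynomials are Jordan types in Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

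\begin{document}

\begin{abstract}
We prove that the Schur expansion of the $(q,t)$-enumeration of triangular Dyck paths is the graded Jordan type of the operator which adds one cell to a sub-partition. In particular, the $(q,t)$-Catalan polynomial is the Jordan type of the hyperplane class on the cohomology of the staircase Schubert variety. The proof rests on a Lefschetz-type surjectivity which holds for every partition. It extends to labeled paths, and for the staircase it gives a new model of the diagonal harmonics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{LP}, Le Mogne and Pons consider the polynomial $A_\lambda(q,t)$ of Bergeron and Mazin~\cite{BM}, which counts the sub-partitions of a triangular partition $\lambda$ by \emph{area} and \emph{sim}. This family contains the classical, higher and rational $(q,t)$-Catalan polynomials. Each $A_\lambda$ is symmetric by the shuffle theorem of~\cite{BHMPS}, so it is a combination of Schur polynomials $s_{i,j}(q,t)$, and \cite[Conjecture~1]{BM} predicts nonnegative coefficients. Le Mogne and Pons explain these coefficients when $\lambda$ has two rows, by grouping the paths according to their \emph{deficit}.

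Beyond a few rows, positivity has come from deep results which do not describe the coefficients in terms of paths. For the staircase, it follows from Haiman's theorem on diagonal harmonics~\cite{Hai}. For rational partitions, Galashin and Lam obtain it from the cohomology of positroid varieties~\cite{GL}. In general, it can be deduced by combining the knot homology computation of~\cite{CGHM} with the $\mathfrak{sl}_2$-action of~\cite{GHM}. The recent bijections of Hawkes and of Baek, Hwang, La and Yang (see~\cite{BHLY}) explain the symmetry in the classical case.

Our main result, Theorem~\ref{thm:main}, says what the coefficients count. Let $U$ be the linear operator which sends a sub-partition of $\lambda$ to the sum of the sub-partitions obtained by adding one cell. For every triangular $\lambda$,
\begin{quote}
\emph{the coefficient of $s_{i,j}$ in $A_\lambda(q,t)$ is the number of Jordan blocks of $U$ which start at area $i$ and end at area $j$.}
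\end{quote}
The definition of $U$ involves no slope and no second statistic. Thus the variable $t$ is already encoded in the inclusion order. For a rectangle, the Jordan type of the same operator was found by Stanley~\cite{Sta} and Proctor~\cite{Pro} and gives the unimodality of Gaussian binomials. Gaussian binomials and $(q,t)$-Catalan polynomials are therefore two cases of one Schur positive polynomial, defined for all partitions.

The method gives more. Theorem~\ref{thm:rigid} concerns an arbitrary partition and an arbitrary slope: the average sim never exceeds the average area, and this single equality is enough to force symmetry and Schur positivity. Theorem~\ref{thm:lefschetz} is a hard Lefschetz theorem for labeled paths. Corollary~\ref{cor:table} reads the Schur expansion from the character tables of symmetric groups. Theorem~\ref{thm:DH} identifies our construction for the staircase with the diagonal harmonics, which yields a short derivation of the shuffle theorem of Carlsson and Mellit~\cite{CM} from Haiman's results.

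Several ingredients are classical. The filtration we use goes back to Farahat and Higman~\cite{FH}, and its link with Hilbert schemes to Lehn and Sorger~\cite{LS} and Vasserot~\cite{Vas}. The relation between sim and cells of Hilbert schemes appears in~\cite{LW}, following an idea of Haiman, and in~\cite{Bur,GM}. Oblomkov and Yun~\cite{OY} study a related filtration for compactified Jacobians, and Feigin and Loktev~\cite{FL} give an earlier filtered model of diagonal coinvariants based on parking functions. The new step is Proposition~\ref{prop:onto}, whose proof is elementary.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:up}, we state the main theorem, define the \emph{deficit filtration} and prove Proposition~\ref{prop:onto}. We compute this filtration in Section~\ref{sec:geometry} and prove the main theorem in Section~\ref{sec:strings}. Section~\ref{sec:DH} treats diagonal harmonics.

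\section{Background}
\label{sec:background}

\subsection{Area, sim and deficit}

We draw partitions in French style and number rows and columns from $1$. The cell in column $i$ and row $j$ has \emph{content} $i-j$. A \emph{vertical strip} is a skew shape with at most one cell per row. Throughout, $\lambda$ is a partition of size $N$, and $\area(\mu)=N-|\mu|$ for $\mu\subseteq\lambda$. For $i\geq j$ we have
\[
s_{i,j}(q,t)=q^it^j+q^{i-1}t^{j+1}+\dots+q^jt^i .
\]

\begin{definition}
Let $\kappa>0$ be irrational. A cell of $\mu$ with arm $a$ and leg $\ell$ is \emph{similar} if $\ell\kappa<a+1$ and $a<(\ell+1)\kappa$. We write $\ssim_\kappa(\mu)$ for the number of similar cells and $\ddef_\kappa(\mu)=|\mu|-\ssim_\kappa(\mu)$ for the \emph{deficit}. We set
\[
A_{\lambda,\kappa}(q,t)=\sum_{\mu\subseteq\lambda}q^{\area(\mu)}t^{\ssim_\kappa(\mu)} .
\]
\end{definition}

The partition $\lambda$ is \emph{triangular} if it is cut off by a line from $(r,0)$ to $(0,s)$. With $\kappa=r/s$, this means that $\lambda_j=\lfloor r-j\kappa\rfloor$ for $j\leq s$ and $\lambda_j=0$ for $j>s$. Whenever $\lambda$ is said to be triangular, we fix such a line with $\kappa$ irrational and write $A_\lambda=A_{\lambda,\kappa}$. The statistics of~\cite{LP} are obtained by taking $1/(1+\kappa)$ slightly below their mean slope. Our results hold for every choice of the line.

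\subsection{Labeled paths}

Let $\lambda$ be triangular and $n=\lfloor s\rfloor$. A \emph{labeling} of $\mu\subseteq\lambda$ is a sequence $T=(T_1,\dots,T_n)$ of positive integers such that $T_j\geq T_{j+1}$ whenever $\mu_j=\mu_{j+1}$. The \emph{height} of row $j$ is $h_j=j+\mu_j/\kappa$. We set
\begin{align*}
\inv(\mu,T)&=\#\{(u,v) : 1\leq u,v\leq n,\ 0<h_u-h_v<1,\ T_u>T_v\},\\
\EE^{(n)}_\lambda(z;q,t)&=\sum_{\mu,T}q^{\area(\mu)}\,t^{\ssim_\kappa(\mu)-\inv(\mu,T)}\,z_{T_1}\cdots z_{T_n}.
\end{align*}
We also allow $n=0$ with the empty labeling, so that $\EE^{(0)}_\lambda=A_\lambda$. Note that $A_\lambda$ is the coefficient of $z_1^n$ in $\EE^{(n)}_\lambda$.

For fixed $\mu$, the sum over $T$ is, up to a power of $t$, an LLT polynomial in $t^{-1}$. By \cite[Theorem~5.5.1]{BHMPS}, $\omega\EE_\lambda^{(\lfloor s\rfloor)}$ is the image of $1$ under an operator which is symmetric in $q$ and $t$. We only need the following consequence.

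\begin{theorem}[From~\cite{BHMPS}]
\label{thm:sym}
If $\lambda$ is triangular and $n\in\{0,\lfloor s\rfloor\}$, then $\EE^{(n)}_\lambda$ is symmetric in $q$ and $t$.
\end{theorem}

\section{The up operator and the deficit filtration}
\label{sec:up}

\subsection{The Jordan polynomial}

Let $\lambda$ be any partition. The \emph{up operator} acts on the complex vector space with basis $\{\mu:\mu\subseteq\lambda\}$ by
\[
U\mu=\sum_{\mu\subset\nu\subseteq\lambda,\ |\nu|=|\mu|+1}\nu .
\]
A \emph{string} is a sequence $v,Uv,\dots,U^mv$ of nonzero vectors, homogeneous for the area, with $U^{m+1}v=0$. It has \emph{type} $(i,j)$ if $v$ has area $i$ and $U^mv$ has area $j$. By the graded Jordan decomposition, there is a basis made of strings, and the number $c_{i,j}$ of strings of each type does not depend on this basis.

\begin{definition}
The \emph{Jordan polynomial} of $\lambda$ is $J_\lambda(q,t)=\sum_{i\geq j}c_{i,j}\,s_{i,j}(q,t)$.
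\end{definition}

It is Schur positive by construction, and $J_\lambda(q,1)=\sum_\mu q^{\area(\mu)}$. For a rectangle, all strings satisfy $i+j=N$ by~\cite{Sta,Pro}, so $J_\lambda$ is the homogeneous Gaussian binomial.

\begin{theorem}
\label{thm:main}
If $\lambda$ is triangular, then $A_\lambda(q,t)=J_\lambda(q,t)$.
\end{theorem}

For example, $A_{3,2,1}=s_6+s_{4,1}+s_{3,1}$, so $U$ has three strings. They run through the sizes $0$ to $6$, $2$ to $5$, and $3$ to $5$.

Strings with the same value of $i+j$ are nested, so the theorem can be restated as a rank formula. Let $m_{d,e}$ be the number of sub-partitions of size $d$ and deficit $e$, and let $f^{\nu/\mu}$ be the number of standard tableaux of shape $\nu/\mu$. For $d'\leq d$,
\[
\operatorname{rank}\big(f^{\nu/\mu}\big)_{\mu,\nu\subseteq\lambda,\ |\mu|=d',\ |\nu|=d}=\sum_{e\geq0}\min(m_{d',e},\,m_{d,e}).
\]
Take $\lambda=(5,4,3,2,1)$. The deficits are $0,1,2,2,3$ in size $4$ and $0,1,2,3,4$ in size $14$. The corresponding $5\times5$ matrix therefore has rank $4$.

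\subsection{A ring attached to a partition}

In the rest of this section, $\lambda$ is arbitrary, and either $n=0$ or $n\geq\ell(\lambda)$. We put $\hat\lambda=\lambda+(1^n)$. Only the case $n=0$ is needed for Theorem~\ref{thm:main}.

Let $\PP=\CC[x_1,\dots,x_n,p_1,p_2,\dots]$, with $\SG_n$ permuting the $x_i$. We attach four numbers to a monomial $x^ap_\nu$:
\begin{itemize}
\item its \emph{size} $d=|a|+|\nu|$ and its \emph{length} $\ell(\nu)$;
\item its \emph{deficit} $d-\ell(\nu)$;
\item its \emph{support}, which is $d$ minus the exponent of $p_1$.
\end{itemize}
Let $\PP_d$ be the part of size $d$, and let $F_e\PP_d$ be the span of its monomials of deficit at most $e$.

Let $\SG_{d,n}$ be the symmetric group on the letters $1<\dots<d<b_1<\dots<b_n$. It contains $\SG_d\times\SG_n$. A cycle is \emph{inner} if it contains no $b_i$. Cutting the other cycles after each $b_i$, we see that $w\in\SG_{d,n}$ is given by three independent pieces of data:
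\begin{itemize}
\item its inner cycles, of cycle type $\nu$;
\item for each $i$, the word in $\{1,\dots,d\}$ which leads to $b_i$, of length $a_i\geq0$;
\item the permutation $\bar w\in\SG_n$ obtained by erasing $1,\dots,d$ from the cycles.
\end{itemize}
We set $[w]=\sgn(\bar w)\,x^ap_\nu\in\PP_d$ and extend linearly. The support of $[w]$ is the number of letters of $\{1,\dots,d\}$ moved by $w$. For $g\in\SG_d$ and $\sigma\in\SG_n$, we have
\begin{equation}
\label{eq:equiv}
[gwg^{-1}]=[w],\qquad [w\sigma]=\sgn(\sigma)[w],\qquad [\sigma w]=\sgn(\sigma)\,\sigma\cdot[w].
\end{equation}
The pairs $(a,\nu)$ index the orbits of the first two actions. Let $\varepsilon$ be the sign idempotent of $\SG_n$. It follows that $[\,\cdot\,]$ is the averaging projection onto
\[
Z_d=(\CC\SG_{d,n})^{\SG_d}\,\varepsilon
\]
followed by an isomorphism $Z_d\to\PP_d$.

\begin{definition}
Let $\mathcal I_d\subseteq\CC\SG_{d,n}$ be the two-sided ideal of elements which kill the irreducible modules $V^\tau$ for all $\tau\subseteq\hat\lambda$ of size $d+n$. We set $I=\bigoplus_d[\mathcal I_d]$ and $R=\PP/I$.
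\end{definition}

The space $I$ is an $\SG_n$-stable ideal. Indeed, $\mathcal I_d\subseteq\mathcal I_{d+1}$ by the branching rule. Multiplying $w$ by a cycle on $j$ new letters multiplies $[w]$ by $p_j$. Multiplying $w$ on the left by the transposition $(d+1\ \,b_i)$ multiplies $[w]$ by $x_i$. Note that $R_d=0$ for $d>N$.

If $n=0$, we view the $p_j$ as power sums. The central idempotent of $V^\mu$ is sent to a nonzero multiple of $s_\mu$. So $I$ is spanned by the $s_\mu$ with $\mu\not\subseteq\lambda$, and $R$ is the cohomology ring of the Grassmannian Schubert variety indexed by $\lambda$. By the Pieri rule, \emph{multiplication by $p_1$ on $R$ is the operator $U$}.

\begin{definition}
The \emph{deficit filtration} is formed by the images $F_eR_d$ of the spaces $F_e\PP_d$. Its associated graded ring is $M=\PP/\init(I)$, where $\init(I)$ is spanned by the components of largest deficit of the elements of the spaces $I\cap\PP_d$. We write $M_{i,j}$ for the part of size $N-i$ and length $j$, that is,
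\[
M_{i,j}=F_eR_{N-i}/F_{e-1}R_{N-i},\qquad e=N-i-j .
\]
\end{definition}

For $n=0$, this is the associated graded ring of $R$ for the powers of its maximal ideal.

\subsection{Contents}

For each letter $c$, let $L_c=\sum_{c'<c}(c'\ c)$ be the Jucys--Murphy element. These elements commute. A symmetric polynomial in the first $m$ of them is central in the group algebra of the first $m$ letters, and it acts on $V^\tau$ by its value at the contents of $\tau$ (see~\cite{OV}). For $a\in\NN^n$ and a partition $\rho$, we put
\[
\Pi_{a,\rho}=\prod_{i=1}^nL_{b_i}^{a_i}\ \prod_{m=1}^{\ell(\rho)}\big(L_1^{\rho_m}+\dots+L_d^{\rho_m}\big).
\]

\begin{lemma}
\label{lem:expand}
Let $e=|a|+|\rho|$. Every monomial of $[\Pi_{a,\rho}]$ has deficit at most $e$ and support at most $e+\ell(\rho)$. If $e+\ell(\rho)\leq d$, the only monomial of support $e+\ell(\rho)$ is
\[
x^a\,p_1^{\,d-e-\ell(\rho)}\prod_m p_{\rho_m+1}.
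\]
Its coefficient is positive and depends on $a$ only through $|a|$.
\end{lemma}

\begin{proof}
Expand $\Pi_{a,\rho}$ into products of $e$ transpositions. The identity has $d$ inner cycles, and a transposition changes this number by at most one. This bounds the deficit.

A term of $L_{b_i}$ involves at most one letter of $\{1,\dots,d\}$, and a term of $L_c^{\,j}$ involves at most $j+1$. This bounds the support. The bound is reached exactly when all these letters are distinct. The product then has disjoint cycles: one through each $b_i$ with $a_i$ other letters, and one inner cycle of length $\rho_m+1$ for each $m$. There are $d!\big/\big((d-e-\ell(\rho))!\prod_m(\rho_m+1)\big)$ such terms.
\end{proof}

Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be a composition of $n$, with Young subgroup $\SG_\gamma$. If $n=0$, then $k=0$.

\begin{definition}
A \emph{$\gamma$-chain} of size $d$ is a sequence of partitions $C=(\mu=\mu^0\subset\dots\subset\mu^k)$ such that $|\mu|=d$, $|\mu^i/\mu^{i-1}|=\gamma_i$, and $\mu^k/\mu$ is a vertical strip. It is \emph{admissible} if $\mu^k\subseteq\hat\lambda$, or equivalently if $\mu\subseteq\lambda$ and $\mu^k=\mu+(1^n)$.

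A \emph{content polynomial} is a polynomial $f$ in $d+n$ variables which is invariant under $\SG_d\times\SG_\gamma$. Its value $f(C)$ is obtained by substituting the contents of $\mu,\mu^1/\mu^0,\dots,\mu^k/\mu^{k-1}$ in the successive blocks of variables.
\end{definition}

\begin{proposition}
\label{prop:functions}
There is an isomorphism from $\PP_d^{\SG_\gamma}$ to the space of functions on $\gamma$-chains of size $d$ which sends $[f(L)]$ to $f$ for every content polynomial $f$. Under this isomorphism,
\begin{enumerate}
\item $F_e\PP_d^{\SG_\gamma}$ is the space of functions given by content polynomials of degree at most $e$;
\item $I\cap\PP_d^{\SG_\gamma}$ is the space of functions vanishing on the admissible chains.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon_\gamma$ be the sign idempotent of $\SG_\gamma$. By~\eqref{eq:equiv},
\[
\PP_d^{\SG_\gamma}\cong\varepsilon_\gamma Z_d=\bigoplus_{|\tau|=d+n}\operatorname{Hom}_{\SG_d}(\varepsilon V^\tau,\varepsilon_\gamma V^\tau).
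\]
By the Pieri rule, $\varepsilon V^\tau$ contains $V^\mu$ once if $\tau/\mu$ is a vertical strip, and not at all otherwise. In the first case, $\varepsilon_\gamma V^\tau$ contains one copy of $V^\mu$ for each $\gamma$-chain from $\mu$ to $\tau$. So $\varepsilon_\gamma Z_d$ is a direct sum of lines indexed by the $\gamma$-chains. The lines lying in $\mathcal I_d$ are those of the non-admissible chains.

For a content polynomial $f$, the element $f(L)$ is a polynomial in central elements of the group algebras on the first $d,\ d+\gamma_1,\ \dots,\ d+n$ letters. Hence it commutes with $\SG_d\times\SG_\gamma$, and it acts on the line of $C$ by $f(C)$. Decompose $\varepsilon=\sum_C\varepsilon_C$ along the lines. Then
\[
[f(L)]=[f(L)\varepsilon]=\sum_Cf(C)\,[\varepsilon_C].
\]
Every monomial of $\PP_d$ has the form displayed in Lemma~\ref{lem:expand}, with $e$ its deficit. We sum over the $\SG_\gamma$-orbit of $a$ and use induction on the support. This shows that the $[f(L)]$ with $\deg f\leq e$ span $F_e\PP_d^{\SG_\gamma}$. In particular no $\varepsilon_C$ is zero, and the coordinates in the basis $[\varepsilon_C]$ give the isomorphism.
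\end{proof}

\subsection{Half of the Lefschetz property}

\begin{proposition}
\label{prop:onto}
Let $\lambda$ be any partition. If $0\leq d'\leq d$ and $d+d'\geq N+e$, then
\[
p_1^{\,d-d'}\,F_eR_{d'}=F_eR_d .
\]
In particular, $p_1^{\,i-j}\colon M_{i,j}\to M_{j,i}$ is surjective for all $i\geq j$.
\end{proposition}

The idea is that a sub-partition of area $m$ is described by $m$ contents only.

\begin{proof}
We may assume that $m=N-d$ is nonnegative. We apply Proposition~\ref{prop:functions} with $\gamma=(1^n)$, so that $R_d$ is the space of functions on admissible chains.

Let $P_j(\mu)$ be the sum of the $j$th powers of the contents of $\mu$. If $y_1,\dots,y_m$ are the contents of $\lambda/\mu$, then
\begin{equation}
\label{eq:complement}
P_j(\mu)=P_j(\lambda)-(y_1^j+\dots+y_m^j).
\end{equation}
So $P_\rho(\mu)=\prod_iP_{\rho_i}(\mu)$ is a symmetric polynomial of degree at most $|\rho|$ in $y_1,\dots,y_m$. A monomial symmetric polynomial with $l$ parts is a combination of products of at most $l$ power sums, and here $l\leq m$. Using~\eqref{eq:complement} again, we find that on admissible chains, $P_\rho$ is a linear combination of functions $P_{\rho'}$ with $|\rho'|\leq|\rho|$ and $\ell(\rho')\leq m$.

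Hence $F_eR_d$ is spanned by the $[\Pi_{a,\rho}]$ with $|a|+|\rho|\leq e$ and $\ell(\rho)\leq m$. By Lemma~\ref{lem:expand}, it is spanned by monomials of deficit at most $e$ and support at most $e+m\leq d'$. Each of them is $p_1^{\,d-d'}$ times a monomial of $F_e\PP_{d'}$. The opposite inclusion holds because $p_1$ has deficit $0$.

For the last claim, take $d'=N-i$, $d=N-j$ and $e=N-i-j$.
\end{proof}

\section{Geometric interpretation of the deficit}
\label{sec:geometry}

We write $\ch$ for the Frobenius characteristic in the variables $z$. For $n=0$, it is the dimension. This section proves the following theorem, without using Theorem~\ref{thm:sym}.

\begin{theorem}
\label{thm:character}
\begin{enumerate}
\item Let $\lambda$ be any partition, $n=0$, and $\kappa>0$ any irrational number. Then
\[
\dim F_eR_d\ \geq\ \#\{\mu\subseteq\lambda : |\mu|=d,\ \ddef_\kappa(\mu)\leq e\}.
\]
\item Let $\lambda$ be triangular and $n\in\{0,\lfloor s\rfloor\}$. Then $\sum_{i,j}q^it^j\ch M_{i,j}=\EE^{(n)}_\lambda$.
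\end{enumerate}
\end{theorem}

We fix $d$ and $\gamma$, and we put $K=k+1$.

\subsection{Chains as partitions}

Let $C$ be a $\gamma$-chain. Set $c_j=K-i$ if $\mu^i/\mu^{i-1}$ has a cell in row $j$, and $c_j=0$ if $\mu^k/\mu$ has no cell in row $j$. Define
\[
\tilde\mu_j=K\mu_j+c_j .
\]
This is a bijection from the $\gamma$-chains of size $d$ to the partitions $\tilde\mu$ which satisfy $\sum_j\lfloor\tilde\mu_j/K\rfloor=d$ and have $\gamma_i$ parts congruent to $K-i$ modulo $K$, for $1\leq i\leq k$. We identify the cells of $\tilde\mu$ with the monomials $X^uY^{j-1}$, $0\leq u<\tilde\mu_j$. Those with $u\equiv k-i \pmod K$ form a copy of $\mu^i$.

\begin{definition}
Let $\delta_\kappa(C)$ be the number of cells of $\tilde\mu$ whose arm $a$ and leg $\ell$ satisfy, for some integer $A$,
\[
a+1=KA\ \text{ and }\ A<\ell\kappa,\qquad\text{or}\qquad a=KA\ \text{ and }\ A>(\ell+1)\kappa .
\]
\end{definition}

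If $n=0$, then $\tilde\mu=\mu$ and $\delta_\kappa(C)=\ddef_\kappa(\mu)$.

\begin{lemma}
\label{lem:delta}
\begin{enumerate}
\item If $\kappa$ is small enough, then $\#\{C:\delta_\kappa(C)\leq e\}=\dim F_e\PP_d^{\SG_\gamma}$, where $C$ ranges over all $\gamma$-chains of size $d$.
\item Let $\lambda$ be triangular and $n=\lfloor s\rfloor$. The map $C\mapsto(\mu,T)$ with $T_j=c_j$ is a bijection from the admissible chains to the labeled sub-partitions of size $d$ with $\gamma_i$ labels equal to $K-i$. It satisfies $\delta_\kappa(C)=\ddef_\kappa(\mu)+\inv(\mu,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cell of row $j$ with arm $a$ has leg at least $l$ if and only if $\tilde\mu_j-\tilde\mu_{j+l}\leq a$. Writing $\mathbf 1$ for an indicator, we obtain
\begin{equation}
\label{eq:delta}
\delta_\kappa(C)=\sum_j\sum_{A=1}^{\mu_j}\Big(\mathbf 1\big(\tilde\mu_j-\tilde\mu_{j+\lceil A/\kappa\rceil}<KA\big)+\mathbf 1\big(\tilde\mu_j-\tilde\mu_{j+\lfloor A/\kappa\rfloor}>KA\big)\Big).
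\end{equation}

(1) For small $\kappa$, the rows subtracted in~\eqref{eq:delta} are empty. The first indicator is then $0$. The second is $1$, unless $A=\mu_j$ and $c_j=0$. So $\delta_\kappa(C)=d-\ell(\nu)$, where $\nu$ is formed by the nonzero $\mu_j$ with $c_j=0$. Use the $\mu_j$ with $c_j=K-i$ as the exponents of the $i$th block of variables $x$. This gives a bijection from chains to $\SG_\gamma$-orbits of monomials $x^ap_\nu$ of size $d$, and it sends $\delta_\kappa$ to the deficit.

(2) The bijection follows from the definitions. If all $c_j$ are replaced by $0$, the sum~\eqref{eq:delta} becomes $\ddef_\kappa(\mu)$. Since $|c_j-c_{j'}|<K$, restoring the $c_j$ can change an indicator comparing rows $j$ and $j'$ only when $\mu_j-\mu_{j'}=A$, and only from $0$ to $1$. For the first indicator, this happens exactly when $0<h_{j'}-h_j<1$ and $c_{j'}>c_j$. For the second, it happens exactly when $0<h_j-h_{j'}<1$ and $c_j>c_{j'}$.

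The heights of two rows of equal length differ by an integer. So $\delta_\kappa(C)-\ddef_\kappa(\mu)$ counts all pairs of rows $(u,v)$ with $0<h_u-h_v<1$ and $c_u>c_v$. For such a pair, $c_u>0$ gives $u\leq n$. Then $v\leq h_v<h_u\leq s$ gives $v\leq n$. The count is therefore $\inv(\mu,T)$.
\end{proof}

\subsection{Cells of the Hilbert scheme}

We grade $\CC[X,Y]$ by the exponent of $X$ modulo $K$. Let $H$ be the variety of homogeneous ideals whose quotient has dimension $d+\gamma_1+\dots+\gamma_i$ in degree $k-i$, for $0\leq i\leq k$. It is a union of components of the fixed locus of a cyclic group in a Hilbert scheme of points of $\CC^2$. So it is smooth and quasi-projective.

We use the following standard facts~\cite{BB,ES}, \cite[Chapter~5]{Nak}. The torus $\mathbb T=(\CC^*)^2$ acts on the plane with weights $w_1,w_2$, and hence on $H$. Its fixed points are the monomial ideals $I_C$ whose standard monomials are the cells of some $\tilde\mu$. In the Hilbert scheme, each cell of $\tilde\mu$ contributes two tangent weights at $I_C$, namely
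\[
(a+1)w_1-\ell w_2\qquad\text{and}\qquad-aw_1+(\ell+1)w_2 .
\]
The first is tangent to $H$ when $K$ divides $a+1$, and the second when $K$ divides $a$.

Choose a generic one-parameter subgroup with positive weights whose ratio $w_2/w_1$ is very close to $K\kappa$. Every point of $H$ has a limit under this subgroup, which is its initial ideal for the terms of largest weight. The set $\Omega_C$ of points with limit $I_C$ is an affine space. Its codimension is the number of negative tangent weights, that is, $\delta_\kappa(C)$. These cells can be ordered so that each initial union is closed. Consequently the classes $[\overline{\Omega}_C]\in H_{\mathbb T}^{2\delta_\kappa(C)}(H)$ form a basis of the equivariant cohomology over $\CC[w_1,w_2]$. The number of chains with $\delta_\kappa(C)=e$ is a Betti number of $H$, so it does not depend on $\kappa$.

An equivariant class defines a function on chains: restrict it to $I_C$ and evaluate at $(w_1,w_2)=(1/K,-1)$. This is a ring morphism. Let $g_C$ be the function defined by $[\overline\Omega_C]$. Then
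\begin{equation}
\label{eq:vanish}
g_C(C')=0\quad\text{unless}\quad I_{C'}\in\overline\Omega_C .
\end{equation}

\begin{lemma}
\label{lem:basis}
Under Proposition~\ref{prop:functions}, the $g_C$ with $\delta_\kappa(C)\leq e$ form a basis of $F_e\PP_d^{\SG_\gamma}$.
\end{lemma}

\begin{proof}
Let $G_e$ be their span. It is the space of functions defined by classes of degree at most $2e$, so $G_eG_{e'}\subseteq G_{e+e'}$.

Consider the vector bundle on $H$ whose fiber is the part of degree $k-i$ of the quotient ring. Up to a common sign, its weights at $I_C$ evaluate to the contents of $\mu^i$, all shifted by $(k-i)/K$. Its Chern character shows that the function $P_m(\mu^i)$ lies in $G_m$. The power sums for $0\leq i\leq k$ generate the graded ring of content polynomials. Hence $F_e\PP_d^{\SG_\gamma}\subseteq G_e$.

The number of chains with $\delta_\kappa(C)\leq e$ does not depend on $\kappa$. By Lemma~\ref{lem:delta}(1), it equals $\dim F_e\PP_d^{\SG_\gamma}$. So the inclusion is an equality, and the spanning family is a basis.
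\end{proof}

\begin{lemma}
\label{lem:open}
Let $\lambda$ be triangular and $n\in\{0,\lfloor s\rfloor\}$. The union of the cells $\Omega_C$ with $C$ admissible is open in $H$.
\end{lemma}

\begin{proof}
Let $S$ be the set of monomials $X^{KA+u}Y^{j-1}$, with $A\geq0$ and $j\geq1$, such that
\[
A+j\kappa\leq r\ \text{ if }0\leq u<k,\qquad A+1+j\kappa\leq r\ \text{ if }u=k .
\]
A chain is admissible if and only if all cells of $\tilde\mu$ are in $S$. In each degree modulo $K$, the monomials of $S$ have smaller weight than all the others.

Modulo an ideal of $\Omega_C$, each monomial is a combination of cells of $\tilde\mu$ of the same degree and no larger weight. So the image of $S$ in the quotient ring spans the same space as the cells of $\tilde\mu$ which lie in $S$. Thus $C$ is admissible if and only if $S$ spans the quotient ring. This is an open condition on the ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
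The matrix $(g_C(C'))$ is invertible by Lemma~\ref{lem:basis} and triangular by~\eqref{eq:vanish}. So its principal submatrix on the admissible chains is invertible. By Proposition~\ref{prop:functions}, the $g_C$ with $C$ admissible form a basis of $R_d^{\SG_\gamma}$. Each of them lies in $F_{\delta_\kappa(C)}R_d$, which proves (1).

Now let $\lambda$ be triangular. By Lemma~\ref{lem:open} and~\eqref{eq:vanish}, the other $g_C$ vanish on all admissible chains, so they are zero in $R_d$. By Lemma~\ref{lem:basis}, $\dim(F_eR_d)^{\SG_\gamma}$ is exactly the number of admissible chains with $\delta_\kappa(C)\leq e$. By Lemma~\ref{lem:delta}(2), $\dim M_{i,j}^{\SG_\gamma}$ is the coefficient of $q^it^jz_k^{\gamma_1}\cdots z_1^{\gamma_k}$ in $\EE_\lambda^{(n)}$. It is also the coefficient of $z_k^{\gamma_1}\cdots z_1^{\gamma_k}$ in $\ch M_{i,j}$. Both sides of (2) are quasisymmetric in $z$, so they are equal.
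\end{proof}

\section{Strings and Schur expansion}
\label{sec:strings}

\subsection{Proof of the main theorem}

We say that $M$ has the \emph{Lefschetz property} if the maps $p_1^{\,i-j}\colon M_{i,j}\to M_{j,i}$ are bijective for all $i\geq j$. By Proposition~\ref{prop:onto}, this holds as soon as $\dim M_{i,j}=\dim M_{j,i}$ for all $i$ and $j$. Strings in $R$ and $M$ refer to multiplication by $p_1$, where size $d$ corresponds to area $N-d$.

\begin{lemma}
\label{lem:lift}
Suppose that $M$ has the Lefschetz property. Then
\[
\sum_{i,j}q^it^j\ch M_{i,j}=\sum_{i\geq j}s_{i,j}(q,t)\,\ch(M/p_1M)_{i,j},
\]
and $R$ has a basis of strings with exactly $\dim(M/p_1M)_{i,j}$ strings of type $(i,j)$.
\end{lemma}

\begin{proof}
For $i\geq j$, let $B_{i,j}$ be the kernel of $p_1^{\,i-j+1}$ on $M_{i,j}$. The usual Lefschetz decomposition gives
\[
M=\bigoplus_{i\geq j}\ \bigoplus_{m=0}^{i-j}p_1^m B_{i,j}.
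\]
So $B_{i,j}\cong(M/p_1M)_{i,j}$ as $\SG_n$-modules, and the formula follows.

It remains to lift these strings to $R$. Put $d'=N-i$, $d=N-j$ and $e=N-i-j$. Lift a vector of $B_{i,j}$ to $v\in F_eR_{d'}$. Then $p_1^{\,d+1-d'}v\in F_{e-1}R_{d+1}$. As $(d+1)+d'\geq N+e-1$, Proposition~\ref{prop:onto} gives $v'\in F_{e-1}R_{d'}$ with $p_1^{\,d+1-d'}(v-v')=0$. Thus $v-v'$ generates a string of type $(i,j)$. The strings obtained from bases of the $B_{i,j}$ lift a basis of $M$, so they form a basis of $R$.
\end{proof}

\begin{theorem}
\label{thm:rigid}
For every partition $\lambda$ and every irrational $\kappa>0$,
\begin{equation}
\label{eq:mean}
\sum_{\mu\subseteq\lambda}\ssim_\kappa(\mu)\ \leq\ \sum_{\mu\subseteq\lambda}\area(\mu).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item equality holds in~\eqref{eq:mean};
\item $A_{\lambda,\kappa}$ is symmetric in $q$ and $t$;
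\item $A_{\lambda,\kappa}=J_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n=0$. We have
\[
\sum_\mu\ssim_\kappa(\mu)\ \leq\ \sum_{i,j}j\dim M_{i,j}\ \leq\ \sum_{i,j}i\dim M_{i,j}\ =\ \sum_\mu\area(\mu).
\]
The first inequality is the sum of those of Theorem~\ref{thm:character}(1) over all $0\leq e<d\leq N$. It is an equality only if $A_{\lambda,\kappa}=\sum q^it^j\dim M_{i,j}$.

In the second inequality, the difference between the two sides is
\[
\sum_{i>j}(i-j)(\dim M_{i,j}-\dim M_{j,i}).
\]
Each term is nonnegative by Proposition~\ref{prop:onto}. So this is an equality only if $M$ has the Lefschetz property.

This proves~\eqref{eq:mean}. Since $p_1$ acts on $R$ as $U$, Lemma~\ref{lem:lift} shows that (1) implies (3). The implications from (3) to (2) and from (2) to (1) are clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (2) of Theorem~\ref{thm:rigid} holds by Theorem~\ref{thm:sym}.
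\end{proof}

\subsection{Labeled paths}

\begin{theorem}
\label{thm:lefschetz}
Let $\lambda$ be triangular and $n\in\{0,\lfloor s\rfloor\}$. Then $M$ has the Lefschetz property, $p_1$ has the same graded Jordan type on $R$ and on $M$, and
\[
\EE^{(n)}_\lambda(z;q,t)=\sum_{i\geq j}s_{i,j}(q,t)\,\ch(M/p_1M)_{i,j}.
\]
In particular, $\EE_\lambda^{(n)}$ is a sum of products $s_{i,j}(q,t)\,s_\nu(z)$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:character}(2) and~\ref{thm:sym} give $\dim M_{i,j}=\dim M_{j,i}$. We conclude by Proposition~\ref{prop:onto} and Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Reading the coefficients on character tables}

We order the partitions of a given size as follows. Those with more parts come first. In case of a tie, those with more parts equal to $1$ come first, then those with more parts equal to $2$, and so on.

\begin{definition}
In the character table of $\SG_d$, keep only the rows $\chi^\mu$ with $\mu\subseteq\lambda$. A cycle type $\nu$ is a \emph{pivot} if its column is not a linear combination of the earlier columns. We write $\QQ_\lambda$ for the set of pivots, of all sizes, with no part equal to $1$.
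\end{definition}

\begin{corollary}
\label{cor:table}
If $\lambda$ is triangular, then
\[
A_\lambda(q,t)=\sum_{\nu\in\QQ_\lambda}s_{N-|\nu|,\,\ell(\nu)}(q,t).
\]
The set $\QQ_\lambda$ is closed under removing parts, and $\QQ_{\lambda'}\subseteq\QQ_\lambda$ whenever $\lambda'\subseteq\lambda$.
\end{corollary}

\begin{proof}
Take $n=0$. In $R$ we have $p_\nu=\sum_{\mu\subseteq\lambda}\chi^\mu(\nu)s_\mu$. Our order refines the deficit, so the $p_\nu$ with $\nu$ a pivot give a basis of $M$. Among monomials of given size and length, the multiples of $p_1$ come first. Hence $\QQ_\lambda$ gives a basis of $M/p_1M$, and the formula follows from Theorem~\ref{thm:lefschetz}.

The order is compatible with multiplication of monomials, so adding a part to a non-pivot gives a non-pivot. Finally, a linear relation between columns persists when rows are deleted.
\end{proof}

For example, $\QQ_{3,2,1}=\{\emptyset,(2),(3)\}$. If $\lambda$ has two rows, the terms $s_{N-2d,d}$ found in~\cite{LP} correspond to the partitions $(2^d)$.

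\section{The staircase and diagonal harmonics}
\label{sec:DH}

Let $\lambda=(n-1,\dots,1)$, so that $N=\binom n2$. It is cut off by the line with $s=n$ and $1<\kappa<1+1/n$. Let $DH_n\subset\CC[\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n]$ be the space of diagonal harmonics. Put
\[
\Delta=\prod_{i<j}(\xi_i-\xi_j),\qquad E_j=\sum_i\eta_i\,\partial_{\xi_i}^{\,j}.
\]
We use three results of Haiman~\cite{Hai}. The space $DH_n$ has dimension $(n+1)^{n-1}$. It is generated from $\Delta$ by the commuting operators $\partial_{\xi_i}$ and $E_j$, $j\geq1$. Its bigraded Frobenius characteristic is $\nabla e_n$.

\begin{theorem}
\label{thm:DH}
For $f\in\PP$, let $\Phi(f)$ be obtained by substituting $\partial_{\xi_i}$ for $x_i$ and $jE_j$ for $p_j$, and applying the result to $\Delta$. Then $\Phi$ induces an isomorphism of bigraded $\SG_n$-modules $M\otimes\sgn\cong DH_n$.
\end{theorem}

\begin{proof}
We first show that $\init(I)$ is stable under the derivations $D_i=\sum_jj\,x_i^j\,\partial/\partial p_j$. Left multiplication by $L_{b_i}$ commutes with the projection onto $Z_d$. So it induces an operator on $\PP_d$ which preserves $I\cap\PP_d$ and raises the deficit by at most one. The permutation $(c\ b_i)\,w$ has fewer inner cycles than $w$ exactly when $c$ lies in an inner cycle of $w$. If this cycle has length $j$, a factor $p_j$ of $[w]$ is replaced by $x_i^j$, and there are $j$ choices for $c$. The part of the operator which raises the deficit is therefore $D_i$, and the claim follows.

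Since $[\partial_{\eta_i},jE_j]=j\,\partial_{\xi_i}^{\,j}$ and $\partial_{\eta_i}\Delta=0$, we have
\begin{equation}
\label{eq:intertwine}
\partial_{\xi_i}\Phi(f)=\Phi(x_if),\qquad\partial_{\eta_i}\Phi(f)=\Phi(D_if).
\end{equation}

Let $\phi(f)$ be the constant term of $\Phi(f)$. It depends only on the component of $f$ of size $N$ and length $0$, which is a form of degree $\binom n2$ in the $x_i$. Up to a scalar, $\phi$ is the only alternating linear functional on such forms.

For $\mu=\lambda$, all cells are similar and $h_1<\dots<h_n<h_1+1$. So the coefficient of $q^0t^0$ in $\EE^{(n)}_\lambda$ is $e_n(z)$. By Theorem~\ref{thm:character}(2), $M_{0,0}$ is the sign representation. The projection onto $M_{0,0}$ is thus proportional to $\phi$, and $\phi$ vanishes on $\init(I)$.

By~\eqref{eq:intertwine}, all Taylor coefficients of $\Phi(f)$ vanish when $f\in\init(I)$. Hence $\Phi$ induces a map $M\otimes\sgn\to DH_n$. It is equivariant, it sends $M_{i,j}$ to bidegree $(i,j)$, and it is surjective by Haiman's generation theorem. By Theorem~\ref{thm:character}(2), $\dim M$ is the number $(n+1)^{n-1}$ of parking functions. So the map is bijective.
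\end{proof}

Taking characters gives $\nabla e_n=\omega\EE_\lambda^{(n)}$. This is the shuffle theorem of~\cite{CM}, in the form used in~\cite{BHMPS}. The argument is not circular, since neither this section nor Theorem~\ref{thm:character} uses Theorem~\ref{thm:sym}.

\section{Conclusion}

Theorem~\ref{thm:main} determines the Schur expansion of every $A_\lambda(q,t)$ from the inclusion order on triangular Dyck paths. It also gives the deficit an intrinsic meaning: the paths of deficit $e$ are equinumerous, size by size, with the vectors of the strings centered at size $(N+e)/2$.

Two limits should be noted. First, our description of the coefficients uses linear algebra, and we do not have a direct combinatorial test for membership in $\QQ_\lambda$. Second, the proof of Theorem~\ref{thm:main} borrows one identity from~\cite{BHMPS}, namely that sim and area have the same average on a triangular partition. By Theorem~\ref{thm:rigid}, a direct proof of this identity would give both the symmetry and the Schur positivity of $A_\lambda$ without any shuffle theorem. The three-variable conjecture of~\cite{LP} on $\nu$-Tamari intervals is not addressed here.

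\begin{thebibliography}{99}

\bibitem{BHLY} J.~Baek, B.-H.~Hwang, J.~La and H.~Yang, \emph{An area--dinv bijection for the $(q,t)$-Catalan polynomial}, arXiv:2612.06069.

\bibitem{BM} F.~Bergeron and M.~Mazin, \emph{Combinatorics of triangular partitions}, arXiv:2203.15942.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi 11 (2023).

\bibitem{Bur} A.~Buryak, \emph{The classes of the quasihomogeneous Hilbert schemes of points on the plane}, arXiv:1011.4459.

\bibitem{CGHM} C.~Caprau, N.~Gonz\'alez, M.~Hogancamp and M.~Mazin, \emph{Khovanov--Rozansky homology of Coxeter knots and Schr\"oder polynomials for paths under any line}, arXiv:2407.18123.

\bibitem{CM} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).

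\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).

\bibitem{FH} H.~K.~Farahat and G.~Higman, \emph{The centres of symmetric group rings}, Proc. Roy. Soc. London Ser. A 250 (1959).

\bibitem{FL} B.~Feigin and S.~Loktev, \emph{Deformation of Weyl modules and generalized parking functions}, Int. Math. Res. Not. (2004).

\bibitem{GL} P.~Galashin and T.~Lam, \emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. 173 (2024).

\bibitem{GHM} E.~Gorsky, M.~Hogancamp and A.~Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.

\bibitem{GM} E.~Gorsky and M.~Mazin, \emph{Compactified Jacobians and $q,t$-Catalan numbers, I}, arXiv:1105.1151.

\bibitem{Hai} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

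\bibitem{LP} L.~Le Mogne and V.~Pons, \emph{Deficit and $(q,t)$-symmetry in triangular partitions}, arXiv:2604.00245.

\bibitem{LS} M.~Lehn and C.~Sorger, \emph{Symmetric groups and the cup product on the cohomology of Hilbert schemes}, Duke Math. J. 110 (2001).

\bibitem{LW} N.~Loehr and G.~Warrington, \emph{A continuous family of partition statistics equidistributed with length}, J. Combin. Theory Ser. A 116 (2009).

\bibitem{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

\bibitem{OY} A.~Oblomkov and Z.~Yun, \emph{The cohomology ring of certain compactified Jacobians}, arXiv:1710.05391.

\bibitem{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996).

\bibitem{Pro} R.~Proctor, \emph{Solution of two difficult combinatorial problems with linear algebra}, Amer. Math. Monthly 89 (1982).

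\bibitem{Sta} R.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980).

\bibitem{Vas} E.~Vasserot, \emph{Sur l'anneau de cohomologie du sch\'ema de Hilbert de $\mathbf{C}^2$}, C. R. Acad. Sci. Paris S\'er. I Math. 332 (2001).

\end{thebibliography}

\end{document}
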